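\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\Ups}{\Upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
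\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[$\Phi^4_3$-measures with flat directions]
{Sharp phase transition for $\Phi^4_3$-measures with flat directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81T08, 60H30, 82B26}
\keywords{$\Phi^4_3$-measure; normalizability; flat direction; Coleman-Weinberg potential; Gagliardo-Nirenberg inequality}

\begin{abstract}
The constructions of the $\Phi^4_3$-measure that began with Glimm and Jaffe (1973) rely on the coercivity of the quartic potential. We study the normalizability of the $n$-component $\Phi^4_3$-measure with a Wick-ordered $L^2$-cutoff when the potential is an arbitrary quartic form, and we compute its critical coupling constant exactly. For a non-negative potential with flat directions, such as $u_1^2u_2^2$ or the commutator potential of dimensionally reduced Yang-Mills theory, the critical coupling is positive and finite. These defocusing models therefore have a phase transition: the truncated measures are tight below the threshold and leave every bounded set above it. The threshold is expressed through the Hessian of the potential on its zero set and an optimal Gagliardo-Nirenberg constant.
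\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multi-component $\Phi^4_3$-measures}

Let $P$ be a real homogeneous polynomial of degree four on $\R^n$. Let $\mu$ be the $\R^n$-valued Gaussian free field with covariance $(1-\Delta)^{-1}$ on $\T^3=(\R/2\pi\Z)^3$, which carries the unnormalized Lebesgue measure. We ask for which $P$ and $\lambda>0$ the formal expression
\begin{equation}\label{formal}
d\rho(u)=Z^{-1}\mathbf 1_{\{\int \wick{|u|^2}dx\le K\}}
\exp\bigg(-\lambda\int_{\T^3}P(u)\,dx\bigg)d\mu(u)
\end{equation}
is normalizable, once the potential has been renormalized.

For $P(u)=u^4$, ultraviolet stability is due to Glimm and Jaffe \cite{GJ}, and no cutoff is needed. See \cite{BFS,BG,GH} for later constructions, and \cite[Remark 1.2]{GH} for $P(u)=|u|^4$. In these works, large fields are controlled through the bound $P(u)\gtrsim|u|^4$. When $n\ge2$, this bound fails for natural non-negative potentials, because they vanish on a line. We call such a line a \emph{flat direction}. The simplest example is $u_1^2u_2^2$. In quantum mechanics, zero-point fluctuations make this potential confining \cite{Simon}. In field theory, Nagoji \cite{Nagoji} showed that the $u_1^2u_2^2$-measure on $\T^2$ is not normalizable, and that a taming by the Wick-ordered $L^2$-norm restores normalizability at every coupling. The criteria in \cite{Nagoji} apply to many multivariate polynomials, but only when Wick ordering is the sole renormalization. This excludes $\Phi^4_3$, for which the problem has, to our knowledge, remained open.

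The cutoff in \eqref{formal} comes from the study of focusing Gibbs measures \cite{LRS,Bourgain}. On $\T^3$, Oh, Okamoto, and Tolomeo \cite{OOT1,OOT2} found two critical focusing models: the Hartree model with a Coulomb-type potential, and the $\Phi^3_3$-model. Each is normalizable for sufficiently small coupling and non-normalizable for sufficiently large coupling. A possible connection with the Gagliardo-Nirenberg inequality was raised in \cite[Remark~1.2\,(ii)]{OOT2}.

We show that a flat direction makes a \emph{defocusing} $\Phi^4_3$-model critical, and we locate the transition. Define
\begin{equation}\label{Stau}
S=\sup_{0\ne f\in H^1(\R^3)}\frac{\|f\|_{L^3}^2}{\|\nabla f\|_{L^2}^2+\|f\|_{L^2}^2},
\qquad
\tau(P)=\max_{|e|=1,\,P(e)=0}\tr\big[(D^2P(e))^{3/2}\big].
\end{equation}
The second quantity is defined for $P\ge0$, with $\tau(P)=0$ if $P$ is positive definite. Set
\begin{equation}\label{lc}
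\lambda_c(P)=
\begin{cases}
\dfrac1S\bigg(\dfrac{4}{n\,\tau(P)^2}\bigg)^{1/3}\in(0,\infty],&\text{if }P\ge0,\\[8pt]
0,&\text{otherwise.}
\end{cases}
\end{equation}
Here is an informal version of our result. Its precise form is Theorem \ref{THM:main}.

\begin{theorem}\label{THM:0}
For every quartic form $P$, the measure \eqref{formal} is normalizable when $\lambda<\lambda_c(P)$ and is not normalizable when $\lambda>\lambda_c(P)$.
\end{theorem}

\begin{remark}
In the following examples, $0<\lambda_c<\infty$.

\noindent(i) For $P=u_1^2u_2^2$ on $\R^2$, we have $\lambda_c=4^{-1/3}S^{-1}$.

\noindent(ii) The potential $P=(|\psi_1|^2-|\psi_2|^2)^2$ on $\mathbb C^2=\R^4$ describes a Bose mixture at the mean-field collapse threshold \cite{Petrov}. Here \eqref{formal} is the Gibbs measure of a cubic Schr\"odinger system with a cutoff on its conserved mass, and $\lambda_c=(8S)^{-1}$.

\noindent(iii) The scalar potential obtained by reducing $SU(2)$ Yang-Mills theory from $3+p$ to three dimensions is $P=\sum_{i<j\le p}|u_i\times u_j|^2$, with $u_i\in\R^3$ and $p\ge2$. In this case, $\lambda_c=(24p(p-1)^2)^{-1/3}S^{-1}$.
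\end{remark}

\begin{remark}
Let $P\ge0$. If $P(e)=0$ and $D^2P(e)=0$, then $t\mapsto P(x+te)$ is affine and non-negative, hence constant. Thus $\lambda_c=\infty$ exactly when $P$ is a positive definite form of the projection of $u$ onto some subspace. Every other non-negative quartic form has a phase transition.
\end{remark}

\subsection{Renormalization and the main result}

Let $\pi_L$ be the projection onto the frequencies $\{|k|\le L\}$, let $E_N=\pi_NL^2(\T^3;\R^n)$, and let $\mu_N$ be the law of $\pi_Nu$ under $\mu$. With $\jb k^2=1+|k|^2$, set
\[
G_N(x)=\frac1{(2\pi)^3}\sum_{|k|\le N}\frac{e^{ik\cdot x}}{\jb k^2},\qquad
\sigma_N=G_N(0),\qquad\gamma_N=\int_{\T^3}G_N^3\,dx.
\]
The Wick ordering of a polynomial $F$ on $\R^n$ is $\wick{F(u)}=(e^{-\sigma_N\Delta_{\R^n}/2}F)(u)$. Write $P_{abcd}$ for the fourth derivatives of $P$, and define the matrix $B$ by $B_{ab}=\frac16\sum_{c,d,e}P_{acde}P_{bcde}$. For $u\in E_N$, set
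\begin{equation}\label{VN}
V_N(u)=\lambda\int\wick{P(u)}\,dx+\frac{\lambda^2\gamma_N}2\int\wick{u\cdot Bu}\,dx-\delta_N,
\qquad \M(u)=\int\wick{|u|^2}\,dx.
\end{equation}
The second term in $V_N$ is the usual logarithmic mass counterterm. The vacuum counterterm $\delta_N$ is a constant, defined after \eqref{G}; it does not affect the truncated Gibbs measure
\[
d\rho_N=Z_N^{-1}\mathbf 1_{\{\M\le K\}}e^{-V_N}d\mu_N,\qquad Z_N=\int_{\{\M\le K\}}e^{-V_N}d\mu_N.
\]
We write $\C^s=B^s_{\infty,\infty}(\T^3)$.

\begin{theorem}\label{THM:main}
Let $P$ be a quartic form on $\R^n$, let $K\ge0$, and let $\lambda>0$.

\noindent\textup{(i) (normalizability).} If $\lambda<\lambda_c(P)$, then
\[
0<\inf_NZ_N\le\sup_NZ_N<\infty,
\]
and $\{\rho_N\}$ is tight in $\C^s$ for every $s<-\frac12$. Each limit point is the law of a sum $Y+\Theta$, where $\Law(Y)=\mu$ and $\Theta\in\bigcap_{s<1/2}H^s$ almost surely.

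\noindent\textup{(ii) (non-normalizability).} If $\lambda>\lambda_c(P)$, then $Z_N\to\infty$ and
\[
\lim_{N\to\infty}\rho_N\big(\|u\|_{\C^{-3/4}}\le A\big)=0\qquad\text{for every }A>0.
\]
In particular, no subsequence of $\{\rho_N\}$ converges weakly on $\C^{-3/4}$.
\end{theorem}

We do not decide the endpoint $\lambda=\lambda_c$, and we do not prove uniqueness of the limit point in~(i).

\medskip
Let us explain \eqref{lc} heuristically. Lowering the Wick-ordered mass of the free field by $M$ costs an entropy of order $M^3$. The cutoff allows this mass to be placed in a bump $\psi=M^2f(Mx)e$, whose kinetic energy is also of order $M^3$. This mass transfer is the mechanism used for focusing interactions in \cite{OOT1,OOT2}. If $P(e)=0$, the bump has no potential energy. It does, however, give the mass matrix $U=\lambda D^2P(\psi)$ to the modes of frequency $\sim M^2$. Integrating these modes out produces the energy
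\begin{equation}\label{CW}
-\frac1{12\pi}\int\tr U^{3/2}dx,
\end{equation}
which is again of order $M^3$. This is the three-dimensional Coleman-Weinberg term, known in physics from \cite{CW,HLM}.

The main difficulty is to show that no configuration gains more than \eqref{CW}. There is no $L^4$-coercivity, the zero set of $P$ may be singular, and we cannot afford to lose a constant factor. In Section \ref{SEC:var}, we remove the ultraviolet divergences by a version of the scale-dependent change of drift of Barashkov and Gubinelli \cite{BG}. In Section \ref{SEC:up}, we bound the remaining interaction from below by a \emph{quadratic} functional, chosen from a deterministic family with $e^{o(M^3)}$ members. Each member can be integrated with the optimal constant. In Section \ref{SEC:low}, we construct a matching trial measure.

\section{Notations and basic lemmas}

Replacing $P$ by $\lambda P$, we take $\lambda=1$ from now on. Since $\tau(\lambda P)=\lambda^{3/2}\tau(P)$, for $P\ge0$ the threshold becomes
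\[
\tau(P)=\tau_c:=2n^{-1/2}S^{-3/2}.
\]
Constants may depend on $P$, $n$, $K$, and a small $\eps>0$, but never on $N$. We write $\|\cdot\|_p$ for the $L^p$-norm and $\jb{\cdot,\cdot}$ for the $L^2$ inner product. For a symmetric matrix $A$, we set $A[x]=x\cdot Ax$ and denote its positive and negative parts by $A_\pm$. The map $A\mapsto A_+$ is Lipschitz. Traces of matrices and of operators are denoted by $\tr$ and $\Tr$.

\subsection{Deterministic estimates}

By duality and the fractional Leibniz rule \cite{BCD}, for $\eps<\frac1{10}$,
\begin{equation}\label{prod}
\begin{split}
|\jb{X,f_1f_2}|&\les\|X\|_{\C^{-1/2-\eps}}\|f_1\|_{H^{3/5}}\|f_2\|_{H^{3/5}},\\
|\jb{X,f_1f_2f_3}|&\les\|X\|_{\C^{-1/2-\eps}}\sum_{\rm cyclic}\|f_1\|_{H^{3/5}}\|f_2\|_4\|f_3\|_4.
\end{split}
\end{equation}
We use the embeddings $H^{1/2}\subset L^3$, $H^{3/4}\subset L^4$, $H^1\subset L^6$, and $H^s\subset\C^{s-3/2}$ freely. A dyadic cube is a cell of the grid of mesh $2\pi2^{-m}$ for some $m\ge0$. If $Q$ has side $r$ and $f_Q$ is the average of $f$ over $Q$, then
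\begin{equation}\label{PS}
\|f-f_Q\|_{L^p(Q)}\les r^{3/p-1/2}\|\nabla f\|_{L^2(Q)},\qquad2\le p\le6.
\end{equation}

The following inequalities of Glaeser type replace coercivity.

\begin{lemma}\label{LEM:P}
If $P\ge0$, then $|\nabla P(x)|\les|x|P(x)^{1/2}$ and $|(D^2P(x))_-|\les P(x)^{1/2}$.
\end{lemma}

\begin{proof}
Both claims hold at zeros of $P$, so let $|x|=1$ and $P(x)>0$. For the first, take $|h|=P(x)^{1/2}$ in $0\le P(x+h)\le P(x)+\nabla P(x)\cdot h+C|h|^2$. For the second, take $|h|=P(x)^{1/4}$ in $0\le P(x+h)+P(x-h)=2P(x)+D^2P(x)[h]+2P(h)$.
\end{proof}

\begin{lemma}\label{LEM:sum}
Let $g(x)=x-\log(1+x)$ and $\Sigma(y)=\sum_{k\in\Z^3}g(y\jb k^{-2})$. For $y\ge0$,
\[
\Sigma'(y)=2\pi^2\sqrt y+O(1),\quad\Sigma(y)=\tfrac{4\pi^2}3y^{3/2}+O(y),\quad
\int_{\R^3}g(y|k|^{-2})dk=\tfrac{4\pi^2}3y^{3/2}.
\]
\end{lemma}

\begin{proof}
Apply the Poisson summation formula to $\Sigma'(y)=\sum_k\big(\jb k^{-2}-(\jb k^2+y)^{-1}\big)$. This gives the sum of $2\pi^2|x|^{-1}(e^{-|x|}-e^{-\sqrt{1+y}|x|})$ over $x\in2\pi\Z^3$. The term $x=0$ equals $2\pi^2(\sqrt{1+y}-1)$, and the other terms sum to $O(1)$. Likewise, the $y$-derivative of the integral is $2\pi^2\sqrt y$. Now integrate in $y$.
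\end{proof}

\subsection{Tools from stochastic analysis}

We use the Wiener chaos estimate: for a Banach space valued Gaussian polynomial of degree $m$ and $p\ge2$, the $L^p$-norm is at most $C_mp^{m/2}$ times the $L^2$-norm. We also use the following consequence \cite[Proposition 3.6]{MWX}. If a spatially homogeneous field $F$ in a fixed chaos satisfies $\E|\widehat F(k)|^2\les\jb k^{-3-2s}$, then all the moments of $\|F\|_{\C^{s-\eps}}$ are bounded.

Set $\Pi_0=\pi_1$ and $\Pi_j=\pi_N(\pi_{2^j}-\pi_{2^{j-1}})$, and let $T$ be the number of non-zero $\Pi_j$. \emph{Whenever $t$ and $j$ appear together, $t\in[j,j+1)$.} Given a standard Brownian motion $\beta$ in $E_N$, define
\[
J_t=\jb\nabla^{-1}\Pi_j,\qquad Y_t=\int_0^tJ_s\,d\beta_s,\qquad Y=Y_T.
\]
Then $\Law(Y)=\mu_N$. A \emph{drift} is a progressively measurable $E_N$-valued process $\theta$ with $\E\|\theta\|^2<\infty$, where $\|\theta\|^2=\int_0^T\|\theta_t\|_2^2dt$. We set $I(\theta)=\int_0^TJ_t\theta_tdt$, so that $\|I(\theta)\|_{H^1}\le\|\theta\|$.

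Let $\Ent(\nu)$ be the relative entropy of $\nu$ with respect to $\mu_N$. The next lemma is the entropy form of the Bou\'e-Dupuis formula \cite{BD}, and goes back to F\"ollmer. See \cite[Proposition 1, Theorem 2, and Lemma 3]{Lehec}.

\begin{lemma}\label{LEM:F}
\textup{(i)} For every drift, $\Ent(\Law(Y+I(\theta)))\le\frac12\E\|\theta\|^2$.

\noindent\textup{(ii)} If $d\nu=F\,d\mu_N$ has finite entropy, then some filtered probability space carries $\beta$ and a drift $\theta$ with $\Law(Y+I(\theta))=\nu$ and $\Ent(\nu)=\frac12\E\|\theta\|^2$.
\end{lemma}

We call the drift in (ii) \emph{optimal}. It is obtained by tilting the Wiener measure by $F(Y)$, and equals $J_t\nabla\log\E[F(\,\cdot+Y-Y_t)]$ evaluated at the current state. Hence it vanishes after time $j+1$ if $F$ depends only on $\pi_{2^j}u$, and it is a Gaussian process if $\nu$ is Gaussian.

Finally, set $\Phi_N(\nu)=\int V_N\,d\nu+\Ent(\nu)$. For bounded $A\subset E_N$ of positive measure, the Gibbs variational principle reads
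\begin{equation}\label{Gibbs}
-\log\int_Ae^{-V_N}d\mu_N=\min_{\nu(A)=1}\Phi_N(\nu).
\end{equation}

\section{On the stochastic terms}

Let $G^t$ be the covariance kernel of one component of $Y_t$, and let $\gamma(t)=\int(G^t)^3dx$. Then $\gamma(T)=\gamma_N$. With Wick ordering relative to $G^t(0)$, the processes $\V_t=\wick{\nabla P(Y_t)}$ and $\W_t=\wick{D^2P(Y_t)}$ are martingales. Define
\[
\ZZ=\int_0^TJ_t^2\V_t\,dt,\qquad
\xi_t=\W_tJ_t^2\V_t-\dot\gamma(t)BY_t,\qquad
\mathcal T_t=\W_tJ_t^2\W_t-\dot\gamma(t)B.
\]
In the operator $\mathcal T_t$, the factors $\W_t$ act by multiplication. Set $\omega_j=\sup_{s\le j+1}\|\W_s\|_\infty$. For a frequency projection $\pi$, let
\[
\M_\pi(u)=\|\pi u\|_2^2-\E\|\pi Y\|_2^2.
\]
Throughout, $\Xi\ge1$ denotes a random variable that depends only on the path of $Y_t$ and has moments of all orders bounded uniformly in $N$. It may change from line to line.

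\begin{lemma}\label{LEM:sto}
We have $\gamma(t)\les t$. For every $\eps>0$, the following bounds hold for all components $a,b,c$, all $L\ge1$, all dyadic cubes $Q$ of side $r$, and all $j$:
\begin{gather}
\|\ZZ\|_{\C^{1/2-\eps}}+\big\|(Y,\ Y^a\ZZ^b,\ Y^a\ZZ^b\ZZ^c)\big\|_{\C^{-1/2-\eps}}\le\Xi,\label{S1}\\
\|\pi_LY\|_3\le\Xi L^{1/2+\eps},\qquad|\M_{\pi_L}(Y)|\le\Xi,\label{S2}\\
|Y_Q|\le\Xi r^{-1/2-\eps},\qquad|(\wick{Y^aY^b})_Q|\le\Xi r^{-1-\eps},\label{S3}\\
\omega_j\le\Xi2^{(1+\eps)j},\qquad\textstyle\prod_i(1+4^{1-i}\omega_i)\le\Xi,\label{S4}\\
\int_j^{j+1}\Big(\|\pi_{2^j}\xi_t\|_{H^{-3/5}}+\|\mathcal T_t\|_{H^{1/4}\to H^{-1/4}}\Big)dt\le\Xi2^{-j/20}.\label{S5}
\end{gather}
\end{lemma}

\begin{proof}
Let $c_t$ be the symbol of the covariance of $Y_t$. Then $\dot c_t$ is the symbol of $J_t^2$, and $c_t(k)\le\jb k^{-2}\mathbf 1_{|k|\le2^j}$. Consequently,
\begin{equation}\label{conv}
c_t^{*2}(k)\les\jb k^{-1},\qquad c_t^{*3}(k)\les j+1,\qquad\sum_pc_t(p)\dot c_t(p+k)\les2^{-j}.
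\end{equation}
The second bound gives $\gamma(j+1)\les j+1$, and $\gamma(t)\les t$ follows. Below, we expand products by Wick's theorem and bound the variance of each chaos component by the squared norm of its unsymmetrized kernel. Bounds that hold simultaneously for all $j$, $L$, or $Q$ follow by summing high moments, at the price of an arbitrarily small power.

\smallskip\noindent$\bullet$ {\bf Proof of \eqref{S1}.}
The bound on $Y$ is immediate. By \eqref{conv}, $\E|\widehat\ZZ(k)|^2\les\jb k^{-4+\eps}$, which gives the bound on $\ZZ$. The $k$th Fourier coefficient of the resonant product $Y^a\circ\ZZ^b$ has components in the fourth and second chaoses. Their variances are bounded by constant multiples of
\[
\sum_{\jb q\gtrsim\jb k}\jb q^{-6+\eps}\qquad\text{and}\qquad\jb k^{-1}\bigg(\sum_{\jb q\gtrsim\jb k}\jb q^{-4}\bigg)^2.
\]
Hence $\|Y^a\circ\ZZ^b\|_{\C^{-\eps}}\le\Xi$. By \cite[Lemma 2.4]{GIP}, the commutator $(f\prec h)\circ X-f(h\circ X)$ is bounded from $\C^{s_1}\times\C^{s_2}\times\C^{s_3}$ to $\C^{s_1+s_2+s_3}$ when $0<s_1<1$ and $-s_1<s_2+s_3<0$. Decomposing $\ZZ^b\ZZ^c$ into paraproducts and a resonant product, we obtain $\|Y^a\circ(\ZZ^b\ZZ^c)\|_{\C^{-\eps}}\le\Xi$. The standard paraproduct estimates now give \eqref{S1}.

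\smallskip\noindent$\bullet$ {\bf Proof of \eqref{S2}--\eqref{S4}.}
We have $\E|\pi_LY(x)|^2\les L$ and $\E\M_{\pi_L}(Y)^2\les1$. Both objects are martingales in $L$, so Doob's inequality gives \eqref{S2}. The variances in \eqref{S3} are controlled by
\[
|Q|^{-2}\|\mathbf 1_Q\|_{H^{-1}}^2\les r^{-1}\qquad\text{and}\qquad|Q|^{-2}\|\mathbf 1_Q\|_{H^{-1/2}}^2\les r^{-2},
\]
where we used $L^{6/5}\subset H^{-1}$ and $L^{3/2}\subset H^{-1/2}$. The Bernstein and Doob inequalities give $\|\omega_j\|_{L^p(\Omega)}\les p\,2^{(1+\eps)j}$ for $p\ge2$. For the product in \eqref{S4}, apply H\"older's inequality with exponents $2p(i+1)^2$.

\smallskip\noindent$\bullet$ {\bf Proof of \eqref{S5}.}
Set $m_t(k)=3\int\dot G^t(G^t)^2e^{-ik\cdot x}dx$. This is a constant multiple of $\dot c_t*c_t^{*2}$, and $m_t(0)=\dot\gamma(t)$. By the definition of $B$, the double contractions in $\W_tJ_t^2\V_t$ and $\W_tJ_t^2\W_t$ are $Bm_t(D)Y_t$ and $Bm_t(D)$. We claim that
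\begin{equation}\label{mt}
|m_t(k)-m_t(0)|\les2^{-j}|k|.
\end{equation}
Since $m_t\les1$, we may assume $|k|\le2^{j-2}$. Then $\dot c_t(q+k)-\dot c_t(q)$ is supported where $c_t^{*2}(q)\les2^{-j}$. Its $\ell^1_q$-norm is $O(|k|)$, because $\dot c_t$ has variation $O(4^{-j})$ on each of the $O(4^j)$ coordinate lines that meet its support. This proves \eqref{mt}.

The fifth, third, and first chaos components of $\widehat\xi_t(k)$ thus have variances controlled by
\[
2^{-4j}\sum_{|q|\le2^j}c_t^{*3}(q)c_t^{*2}(k-q),\qquad2^{-2j}c_t^{*3}(k),\qquad2^{-2j}|k|^2\jb k^{-2}.
\]
Each is $O((j+1)2^{-2j})$. Summing in $k$ gives $\E\|\pi_{2^j}\xi_t\|_{H^{-3/5}}^2\les(j+1)2^{-j/5}$.

Similarly, the fourth and second chaos components of a Fourier matrix element of $\mathcal T_t$ have variances $O(2^{-3j})$ and $O(2^{-2j})$. The mean of $\mathcal T_t$ is a multiplier bounded by \eqref{mt}. With $\pi=\pi_{2^{j/4}}$, it follows that $\E\|\pi\mathcal T_t\pi\|_{\rm HS}^2\les2^{-j/2}$. On the other hand, $\|\mathcal T_t\|_{L^2\to L^2}\le\Xi2^{2\eps j}$ by \eqref{S4}, while $\|1-\pi\|_{H^{1/4}\to L^2}\le2^{-j/16}$. Taking $\eps$ small gives \eqref{S5}.
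\end{proof}

\section{Variational formulation}\label{SEC:var}

In this section, $P$ is an arbitrary quartic form. We call a drift $\theta$ \emph{admissible} if $\Theta=I(\theta)$ has finite moments of all orders. Write $\Theta_j=\Pi_j\Theta$ and $\Theta_{<j}=\sum_{i<j}\Theta_i$, and note that $\Theta_{<j}$ is known at time $j$. Adapting \cite{BG}, we introduce the new drift
\begin{equation}\label{ell}
\ell_t=\theta_t+J_t(\V_t+\W_t\Theta_{<j}).
\end{equation}
The field $u=Y+\Theta$ then decomposes as $u=X+v$, where
\begin{equation}\label{decomp}
X=Y-\ZZ,\qquad v=\Ups+R,\qquad\Ups=I(\ell),\qquad R=-\int_0^TJ_t^2(\W_t\Theta_{<j})dt.
\end{equation}
Since $\|\Pi_jR\|_2\le4^{1-j}\omega_j\|\Theta_{<j}\|_2$, we have
\begin{equation}\label{R}
\|\Ups\|_{H^1}\le\|\ell\|,\qquad\|R\|_{H^{1-\eps}}\le\Xi\|\Theta\|_2\le\Xi(1+\|v\|_2).
\end{equation}

Set $q_j=\jb{B(\Pi_jY+\frac12\Theta_j),\Theta_j}$, and define a random polynomial on $E_N$ by
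\begin{equation}\label{G}
\begin{split}
\mathcal G(\Theta)={}&\int\big(P(\Theta)+\nabla P(\Theta)\cdot Y\big)dx
+\sum_j\Big(\tfrac12\jb{\W_{j+1}\Theta_j,\Theta_j}+\gamma(j+1)q_j\Big)\\
&-\int_0^T\Big(\tfrac12\|J_t\V_t\|_2^2+\jb{\xi_t,\Theta_{<j}}+\tfrac12\jb{\mathcal T_t\Theta_{<j},\Theta_{<j}}\Big)dt.
\end{split}
\end{equation}
The vacuum counterterm in \eqref{VN} is $\delta_N=\E\,\mathcal G(-\ZZ)$. Finally, let
\[
\F(v)=\int\big(P(v)+\nabla P(v)\cdot X\big)dx.
\]
By \eqref{prod} and \eqref{S1},
\begin{equation}\label{Lip}
|\F(v)-\F(w)|\le\Xi\big(1+\|v\|_{H^{3/4}}+\|w\|_{H^{3/4}}\big)^3\|v-w\|_{H^{3/4}}.
\end{equation}

\begin{lemma}\label{LEM:ren}
For every admissible drift,
\[
\E\big[V_N(u)+\tfrac12\|\theta\|^2\big]=\E\big[\tfrac12\|\ell\|^2+\F(v)+\mathcal E\big],
\qquad\text{where}\quad|\mathcal E|\le\Xi(1+\|v\|_{H^{3/5}})^2.
\]
\end{lemma}

\begin{proof}
We have
\[
\wick{P(u)}=\wick{P(Y)}+\V_T\cdot\Theta+\tfrac12\W_T[\Theta]+\nabla P(\Theta)\cdot Y+P(\Theta).
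\]
The first term has mean zero. Split the third term according to $\Theta=\sum_j\Theta_j$. The martingale property gives
\[
\E\big[\jb{\V_T,\Theta}+\tfrac12\jb{\W_T\Theta,\Theta}\big]
=\E\bigg[\int_0^T\jb{\V_t+\W_t\Theta_{<j},J_t\theta_t}dt+\tfrac12\sum_j\jb{\W_{j+1}\Theta_j,\Theta_j}\bigg].
\]
Adding $\frac12\|\theta\|^2$ to the time integral, we obtain $\frac12\|\ell\|^2$ minus the time integral of
\[
\tfrac12\|J_t(\V_t+\W_t\Theta_{<j})\|_2^2
=\tfrac12\|J_t\V_t\|_2^2+\jb{\xi_t,\Theta_{<j}}+\tfrac12\jb{\mathcal T_t\Theta_{<j},\Theta_{<j}}+\dot\gamma(t)\sum_{i<j}q_i.
\]
The mass counterterm has mean $\gamma(T)\sum_i\E q_i$, and $\gamma(T)-\int_{i+1}^T\dot\gamma=\gamma(i+1)$. Therefore
\[
\E\big[V_N(u)+\tfrac12\|\theta\|^2\big]=\E\big[\tfrac12\|\ell\|^2+\mathcal G(v-\ZZ)-\mathcal G(-\ZZ)\big].
\]

The terms of degree three and four in $v$ form $\F(v)$. Let $\mathcal E$ be the sum of the terms of degree one and two. Those from the first integral in \eqref{G} have coefficients of the types $\ZZ^2$, $\ZZ^3$, $Y\ZZ$, and $Y\ZZ^2$, and are bounded by \eqref{prod} and \eqref{S1}. Those from the sum over $j$ are bounded by
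\[
\Xi\sum_j2^{C\eps j}\big(2^{j/2}\|\Pi_jv\|_2+2^j\|\Pi_jv\|_2^2\big)\le\Xi(1+\|v\|_{H^{3/5}})^2.
\]
The others are bounded by \eqref{S5}, since $\|\ZZ\|_{H^{1/4}}\le\Xi$.
\end{proof}

The next bound holds at every coupling. It plays the role of the tamed reference measure in \cite{OOT2}.

\begin{lemma}\label{LEM:tame}
Let $a(u)=1+\|u\|_{\C^{-3/4}}$. If $\nu$ has finite entropy and finite moments of all orders, then $\Phi_N(\nu)\ge-C\int a^{80}d\nu$.
\end{lemma}

\begin{proof}
The optimal drift for $\nu$ is admissible. Since $v=u-X$, we have $\|v\|_{H^{-1}}\les\|v\|_{\C^{-3/4}}\le\Xi a$. Interpolation gives
\[
\|v\|_{H^{4/5}}\le\Xi a^{1/19}\|v\|_{H^{9/10}}^{18/19},\qquad\|v\|_4^2\le\Xi a\|v\|_{H^{4/5}}.
\]
For the second bound, apply $\|f\|_4^2\le\|f\|_2\|f\|_\infty$ to each Littlewood-Paley piece. The first bound, \eqref{R}, and Young's inequality imply $\|v\|_{H^{9/10}}\le2\|\ell\|+\Xi a$. Hence, by \eqref{prod},
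\[
|\F(v)|+|\mathcal E|\le\Xi a^2(1+\|v\|_{H^{4/5}})^2\le\tfrac12\|\ell\|^2+\Xi a^{40}.
\]
Now use Lemma \ref{LEM:ren} and the Cauchy-Schwarz inequality.
\end{proof}

\section{Normalizability below the threshold}\label{SEC:up}

In this section, we assume $P\ge0$ and $\tau(P)<\tau_c$.

\begin{proposition}\label{PROP:up}
Let $\theta$ be the optimal drift for $\rho_N$. For every sufficiently small $\eps>0$, there are $c,C>0$ such that
\[
-\log Z_N\ge c\,\E\|\ell\|^2-C,\qquad\E\|v\|_{H^{1-\eps}}^2\le C(1+\E\|\ell\|^2).
\]
\end{proposition}

\subsection{Reduction to quadratic interactions}

Fix $\delta=10^{-2}$, $\kappa=10^{-3}$, and $\tau'\in(\tau(P),\tau_c)$. Given a large dyadic number $M$, we use two partitions of $\T^3$ into dyadic cubes: \emph{coarse} cubes of side $\sim M^{-3/2}$, and \emph{fine} cubes of side $r\sim M^{-2+\delta}$. Let $\bar f$ be the step function obtained by averaging $f$ over fine cubes. Set
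\[
\pi_\sharp=\pi_{M^{3/2}}-\pi_{M^{1/2}},\qquad\M_\sharp=\M_{\pi_\sharp}.
\]
Let $\mathcal U_M$ be the family of matrix fields $U=(D^2P(z))_+\mathbf 1_\Lambda$ such that
\begin{itemize}
\item $z:\T^3\to\Z^n$ is constant on coarse cubes, is non-zero on at most $M^{2.9}$ of them, and satisfies $\|z\|_2^2\le M^{1+\delta/2}$;
\item $\Lambda^c$ is a union of at most $M^{2.9}$ fine cubes.
\end{itemize}
The number of cubes and the values of $z$ are polynomially bounded in $M$. Hence
\begin{equation}\label{count}
\log\#\mathcal U_M\les M^{2.9}\log M,\qquad\int\tr U\,dx\les M^{1+\delta/2}.
\end{equation}
To each $U$ we associate the quadratic functional
\[
\Q_U(f)=\frac12\int\big(U[f-\bar f]-\sigma_N\tr U\big)dx.
\]

Fix a small $\eps>0$, and one variable $\Xi$ for which Lemmas \ref{LEM:sto} and \ref{LEM:ren}, \eqref{R}, and \eqref{Lip} hold. The first of the following three lemmas is pathwise. The other two concern only the free field.

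\begin{lemma}\label{LEM:path}
Let $\theta$ be an admissible drift and set $\wt u=Y+\Ups$. There is $M_0$ with the following property. Suppose that $\M(u)\le K$, $M\ge M_0$, $M^3\ge\|\ell\|^2$, and $M^\eps\ge\Xi$. Then $\|v\|_{H^{1-\eps}}\les M^{3/2}$, and there is $U\in\mathcal U_M$ such that
\begin{gather}
\M_\sharp(\wt u)\le M^{4/5},\qquad\int\tr U^{3/2}dx\le\tau'\|\pi_\sharp\wt u\|_3^3+M^{3-\kappa},\label{A1}\\
\F(v)+\mathcal E\ge\Q_U(\wt u)-M^{3-\kappa}.\label{A2}
\end{gather}
\end{lemma}

\begin{lemma}\label{LEM:det}
If $U\ge0$ is constant on fine cubes, then
\[
\log\E\big[e^{-\Q_U(Y)}\,\big|\,\pi_{M^{3/2}}Y\big]\le\frac1{12\pi}\int\tr U^{3/2}dx+\frac Cr\int\tr U\,dx.
\]
\end{lemma}

\begin{lemma}\label{LEM:cubic}
If $0<\alpha<\tau_c/(12\pi)$, then
\[
\E\Big[e^{\alpha\|\pi_\sharp Y\|_3^3}\mathbf 1_{\{\M_\sharp(Y)\le M^{4/5}\}}\Big]\le\exp(C_\alpha M^{12/5}).
\]
\end{lemma}

We first deduce the proposition from these lemmas.

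\begin{proof}[Proof of Proposition \ref{PROP:up}]
Choose $p>1$ with $p^{3/2}\tau'<\tau_c$. Let $A_{M,U}$ be the set of $\wt u\in E_N$ satisfying \eqref{A1}. Membership in this set depends only on $\pi_\sharp\wt u$. Apply Lemma \ref{LEM:det} to $pU$, and then use \eqref{count} and Lemma \ref{LEM:cubic}. This gives
\[
\int_{A_{M,U}}e^{-p\Q_U}d\mu_N\le\exp(CM^{3-\kappa}).
\]
By \eqref{count}, the function
\[
\Psi=1+\sum_{M\ge M_0\text{ dyadic}}e^{-M^{3-\kappa/2}}\sum_{U\in\mathcal U_M}\mathbf 1_{A_{M,U}}e^{-p\Q_U}
\]
therefore satisfies $\int\Psi\,d\mu_N\le C$. Since $\wt u=Y+I(\ell)$, the entropy inequality and Lemma \ref{LEM:F}\,(i) yield
\[
\E\log\Psi(\wt u)\le\tfrac12\E\|\ell\|^2+C.
\]

The optimal drift for $\rho_N$ is admissible, and $\M(u)\le K$ almost surely. Let $M$ now be the smallest dyadic number allowed in Lemma \ref{LEM:path}. Then $\E M^3\le8\,\E\|\ell\|^2+C$, which gives the second claim. By \eqref{A2},
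\[
\F(v)+\mathcal E\ge-p^{-1}\log\Psi(\wt u)-2M^{3-\kappa/2}.
\]
Since $-\log Z_N=\Phi_N(\rho_N)$, Lemma \ref{LEM:ren} gives
\[
-\log Z_N\ge\tfrac12(1-p^{-1})\E\|\ell\|^2-2\,\E M^{3-\kappa/2}-C.
\]
The first claim follows from Young's inequality.
\end{proof}

\subsection{Proof of Lemma \ref{LEM:path}}

We write $A\lea A'$ for $A\le CM^{C_0\eps}A'$, where $C_0$ is an absolute constant. We take $\eps$ small and then $M_0$ large.

\smallskip\noindent$\bullet$ {\bf Step 1: consequences of the cutoff.}
The first estimate is a variant of the $L^2$-bound on the drift in \cite[Subsection 5.6]{OOT1}. By \eqref{S1} and \eqref{S2}, $|\M(X)|\lea1$. Since $\M(u)=\M(X)+2\jb{X,v}+\|v\|_2^2\le K$, interpolation and \eqref{R} give
\[
\|v\|_2^2\lea1+\|v\|_{H^{1/2+2\eps}}\lea1+\|v\|_2^{1-\vartheta}\big(M^{3/2}+\|v\|_2\big)^\vartheta,
\qquad\vartheta=\tfrac12+O(\eps).
\]
It follows that
\begin{equation}\label{apriori}
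\|v\|_2+\|\Ups\|_2+\|R\|_{H^{1-\eps}}\lea M^{1/2},\qquad\|v\|_{H^{1-\eps}}\les M^{3/2},\qquad|\mathcal E|\lea M^{11/5}.
\end{equation}

The frequencies $|k|\le M^{1/2}$ contribute at least $-CM^{1/2}$ to $\M(u)$. For $\pi=1-\pi_{M^{3/2}}$, we have $|\M_\pi(X)|\lea1$. Here we used \eqref{S2} and $\jb{\pi Y,\ZZ}=\jb{Y,\ZZ}-\jb{\pi_{M^{3/2}}Y,\ZZ}$. We also have $|\jb{X,\pi v}|\lea M^{3/4}$. Hence $\M_\sharp(u)\lea M^{3/4}$. Since $u=\wt u+R-\ZZ$,
\[
\M_\sharp(\wt u)\le\M_\sharp(u)+2|\jb{Y+\Ups,\pi_\sharp(R-\ZZ)}|.
\]
The last term is $\lea M^{1/2}$, by \eqref{apriori} and $\|\pi_\sharp R\|_2\lea1$. This proves the first bound in \eqref{A1}.

Set $w=\Ups+\pi_{M^{20}}R$. By \eqref{Lip} and \eqref{apriori}, $|\F(v)-\F(w)|\lea1$. Moreover,
\begin{equation}\label{w}
\|w-\Ups\|_{H^1}+\|w\|_2\lea M^{1/2},\quad\|w\|_{H^1}\les M^{3/2},\quad\|w\|_3\lea M,\quad\|w\|_4\lea M^{5/4}.
\end{equation}
Estimating $\Ups-\pi_\sharp\Ups$ in $H^{1/2}$ and using \eqref{S2}, we also get
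\begin{equation}\label{w3}
\|w-\pi_\sharp\wt u\|_3\lea M^{3/4}.
\end{equation}

\smallskip\noindent$\bullet$ {\bf Step 2: the potential energy.}
For a fine cube $Q$ and $F\in W^{1,1}(Q;\R^n)$, we claim that
\begin{equation}\label{dual}
\bigg|\int_QF\cdot(Y-\bar Y)dx\bigg|\lea r^{1/2}\|\nabla F\|_{L^1(Q)}.
\end{equation}
Indeed, let $\mathsf A_m$ denote averaging over dyadic cubes of side $2^{-m}r$. The integral equals $\sum_{m\ge1}\int_Q(F-\mathsf A_{m-1}F)\cdot\mathsf A_mY\,dx$. The claim follows from the $L^1$ Poincar\'e inequality and \eqref{S3}.

With $\mathcal P=\int P(w)dx$, write
\begin{equation}\label{split}
\F(w)=\mathcal P+\int\nabla P(w)\cdot(Y-\bar Y)dx+\int\nabla P(w)\cdot(\bar Y-\ZZ)dx.
\end{equation}
By \eqref{dual}, the first integral is $\lea r^{1/2}\|w\|_4^2\|\nabla w\|_2\lea M^{3+\delta/2}$ in absolute value. By Lemma \ref{LEM:P} and \eqref{S3}, the second is $\lea r^{-1/2}\|w\|_2\mathcal P^{1/2}\lea M^{(3-\delta)/2}\mathcal P^{1/2}$. If $\mathcal P\ge M^{3+3\delta/4}$, then $\F(w)\ge0$, and the lemma holds with $U=0$. We may thus assume that
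\begin{equation}\label{Psmall}
\mathcal P\le M^{3+3\delta/4}.
\end{equation}
The last integral in \eqref{split} is then $\lea M^{3-\delta/8}$ in absolute value.

\smallskip\noindent$\bullet$ {\bf Step 3: choice of $U$.}
On a coarse cube $Q$, set $z=0$ if $|w_Q|\le M^{3/2}$. Otherwise, let $z$ be a point of $\Z^n$ nearest to $w_Q$. Then $\|z\|_2\les\|w\|_2$. The support of $z$ has volume $\lea M^{-2}$, so it consists of $\lea M^{5/2}$ coarse cubes.

By \eqref{PS}, coarse averaging changes $w$ by $O(M^{9/8})$ in $L^4$ and by $O(M^{3/4})$ in $L^3$. The discarded averages are bounded by $M^{3/2}$ and have $L^2$-norm $\lea M^{1/2}$. Therefore
\begin{equation}\label{z}
\|w-z\|_4\lea M^{9/8},\qquad\|w-z\|_3\lea M^{5/6}.
\end{equation}
Let $\Lambda$ be the union of the fine cubes $Q$ with $\int_Q|\nabla w|^2\le M^{1/8}$. There are $O(M^{23/8})$ other fine cubes, so $U=(D^2P(z))_+\mathbf 1_\Lambda$ belongs to $\mathcal U_M$. Note that $\|U\|_2\lea M^{5/2}$.

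Lemma \ref{LEM:P}, \eqref{Psmall}, and \eqref{z} give
\begin{equation}\label{U1}
\|D^2P(w)-U\|_{L^2(\Lambda)}\les\mathcal P^{1/2}+(\|w\|_4+\|z\|_4)\|w-z\|_4\lea M^{19/8}.
\end{equation}
Since $|\Lambda^c|\les M^{-3-1/8+3\delta}$, we also have
\begin{equation}\label{U2}
\|D^2P(w)-U\|_{L^2(\Lambda^c)}\les\|w\|_6^2|\Lambda^c|^{1/6}\les M^{5/2-1/48+\delta/2}.
\end{equation}

The function $h(x)=\tr[(D^2P(x))_+^{3/2}]$ is locally Lipschitz and homogeneous of degree three. On the unit sphere, $h\le\tau(P)<\tau'$ wherever $P=0$. By compactness, $h(x)\le\tau'|x|^3+CP(x)^{3/4}$. Hence
\[
\int\tr U^{3/2}dx\le\int h(z)dx\le\tau'\|w\|_3^3+C\mathcal P^{3/4}+C(\|w\|_3+\|z\|_3)^2\|w-z\|_3.
\]
With \eqref{w3}, \eqref{Psmall}, and \eqref{z}, this proves the second bound in \eqref{A1}.

\smallskip\noindent$\bullet$ {\bf Step 4: the quadratic lower bound.}
Set $b=w-\bar w$ and $b_0=\Ups-\bar\Ups$. By \eqref{PS}, the definition of $\Lambda$, and \eqref{w},
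\[
\|b\|_{L^4(\Lambda)}\les(rM^{1/8}M^3)^{1/4}\les M^{3/10},\qquad\|b-b_0\|_4\lea M^{\delta/4}.
\]
Taylor's formula gives
\[
P(w)\ge P(\bar w)+\nabla P(\bar w)\cdot b+\tfrac12D^2P(w)[b]-C(|w|+|\bar w|)|b|^3.
\]
Integrate over $\Lambda$. The first term on the right is non-negative, and the second integrates to zero on each fine cube. Since $P(w)\ge0$ on $\Lambda^c$, we obtain from \eqref{U1} that
\begin{equation}\label{Q1}
\tfrac12\int U[b_0]dx-\mathcal P\lea M^{\frac{19}8+\frac35}+M^{\frac52+\frac3{10}+\frac\delta4}+M^{\frac54+\frac9{10}}\les M^{3-\frac1{40}}.
\end{equation}
The three errors come from replacing $D^2P(w)$ by $U$, from replacing $b$ by $b_0$, and from the cubic remainder.

Next, apply \eqref{dual} to $F=\nabla P(w)-U\Ups$. On each fine cube,
\[
\nabla F=(D^2P(w)-U)\nabla w+U\nabla(w-\Ups).
\]
Since $Y-\bar Y$ has mean zero on each fine cube, \eqref{w}, \eqref{U1}, and \eqref{U2} yield
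\begin{equation}\label{Q2}
\bigg|\int(\nabla P(w)-Ub_0)\cdot(Y-\bar Y)dx\bigg|\lea M^{3-1/48+\delta}.
\end{equation}

Finally, we complete the square:
\[
\tfrac12U[b_0]+Ub_0\cdot(Y-\bar Y)=\tfrac12U\big[\wt u-\bar{\wt u}\big]-\tfrac12U[Y-\bar Y].
\]
As $U\ge0$ is constant on fine cubes, $\int U[Y-\bar Y]\le\int U[Y]$. By \eqref{S3} and \eqref{count},
\[
\int\big(U[Y]-\sigma_N\tr U\big)dx\lea M^{3-\delta/2}.
\]
Combining these bounds with \eqref{split}, \eqref{Q1}, and \eqref{Q2}, we get $\Q_U(\wt u)-\F(w)\lea M^{3-\delta/8}$. Since $\kappa<\delta/8$, Step 1 now gives \eqref{A2}. \qed

\subsection{Gaussian estimates}

\begin{proof}[Proof of Lemma \ref{LEM:det}]
The orthogonal projection $\Gamma f=f-\bar f$ commutes with $U$. Given $\pi_{M^{3/2}}Y$, the field $U^{1/2}\Gamma Y$ is Gaussian with covariance
\[
A=\Gamma U^{1/2}\pi_N(1-\pi_{M^{3/2}})(1-\Delta)^{-1}U^{1/2}\Gamma.
\]
Whatever its mean, the conditional expectation of $\exp(-\frac12\|U^{1/2}\Gamma Y\|_2^2)$ is at most $\det(1+A)^{-1/2}$. Both $\pi_{M^{3/2}}Y(x)$ and $\bar Y(x)$ have variance $O(r^{-1})$, so $\Tr A\ge(\sigma_N-Cr^{-1})\int\tr U$. The left-hand side in the lemma is thus at most $\frac12\Tr g(A)+Cr^{-1}\int\tr U$.

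For $N'\ge N$, let $H=1-\Delta$ and $U'=\pi_{N'}U\pi_{N'}$ act on $E_{N'}$. By the min-max principle, the eigenvalues of $A$ are bounded by those of $A'=H^{-1/2}U'H^{-1/2}$. Set $\phi(x)=e^{-x}-1+x$. Since $g$ is increasing on $[0,\infty)$, the Golden-Thompson inequality $\Tr e^{-t(H+U')}\le\Tr(e^{-tH}e^{-tU'})$ gives
\begin{align*}
\Tr g(A)\le\Tr g(A')&=\int_0^\infty\Tr\big[e^{-t(H+U')}-e^{-tH}+tU'e^{-tH}\big]\frac{dt}t\\
&\le\int_0^\infty\Tr\big[e^{-tH}\phi(tU')\big]\frac{dt}t.
\end{align*}
As $N'\to\infty$, $U'$ converges strongly to $U$, and $0\le\phi(tU')\le t^2\|U\|_\infty^2$. By dominated convergence, the right-hand side tends to
\[
\frac1{(2\pi)^3}\sum_k\int_{\T^3}\int_0^\infty e^{-t\jb k^2}\tr\phi(tU(x))\frac{dt}t\,dx=\frac1{(2\pi)^3}\int\tr\Sigma(U(x))dx.
\]
Lemma \ref{LEM:sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:cubic}]
Take smooth functions $\chi_i$, supported in coordinate charts, with $\sum_i\chi_i^2=1$. Apply the rescaled form of \eqref{Stau} to $\chi_i|f|$. For all $m>0$, this gives
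\begin{equation}\label{sob}
\|f\|_3^2\le\sum_i\|\chi_if\|_3^2\le\frac Sm\big(\|\nabla f\|_2^2+(m^2+C)\|f\|_2^2\big).
\end{equation}
Tilt $\mu_N$ by $e^{-m^2\M_\sharp/2}$. The normalizing constant is at most $e^{n\Sigma(m^2)/2}$. Under the tilted measure, $\pi_\sharp u$ is a centered Gaussian field with inverse covariance $1-\Delta+m^2$, and $\|\pi_\sharp u\|_3$ has mean $O(M^{3/4})$. By \eqref{sob}, the square of the Lipschitz constant of $\|\cdot\|_3$ with respect to the Cameron-Martin norm is at most $Sm^{-1}(1+Cm^{-2})$. Gaussian concentration yields
\[
\log\mathbb P\big(\|\pi_\sharp Y\|_3\ge s,\ \M_\sharp(Y)\le M^{4/5}\big)
\le\frac{m^2M^{4/5}}2+\frac n2\Sigma(m^2)-\frac{m(s-CM^{3/4})_+^2}{2S(1+Cm^{-2})}.
\]
For $s\ge1$, choose $m=s/(2\pi\sqrt{nS})$. By Lemma \ref{LEM:sum}, the right-hand side is at most
\[
\frac{2\pi^2n}3m^3-\frac{ms^2}{2S}+Cs^2M^{4/5}=-\frac{\tau_c}{12\pi}s^3+Cs^2M^{4/5}.
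\]
Integrating this tail bound against $d(e^{\alpha s^3})$ proves the lemma.
\end{proof}

\section{Non-normalizability above the threshold}\label{SEC:low}

\subsection{The trial measure}

Let $f$ be a real Schwartz function on $\R^3$ with compactly supported Fourier transform and $\|f\|_2^2<2\pi^2n$. Let $e\in\R^n$ be a unit vector and let $H\ge0$ be a matrix. We consider three cases:
\begin{itemize}
\item[(a)] $P\ge0$, $P(e)=0$, $H=D^2P(e)$, and $\tr H^{3/2}=\tau(P)$;
\item[(b)] $P(e)<0$, $H=0$, and $f\ne0$;
\item[(c)] $f=0$.
\end{itemize}
Case (c) will give the uniform lower bound on $Z_N$.

Fix a small dyadic $\eta>0$. Constants may now depend on $f$ and $\eta$. For a large dyadic $M$ and $N\ge M^{20}$, let $f_M$ be the periodization of $M^2f(M\,\cdot)$, and set
\[
\psi=f_Me,\qquad U=f_M^2H,\qquad L=M^2/\eta,\qquad\pi'=\pi_{M^{3/2}},\qquad\pi''=\pi_L-\pi_{\eta M^2}.
\]
The function $f_M$ has $O(M^3)$ non-zero Fourier coefficients, of size $O(M^{-1})$, at frequencies $O(M)$. Moreover, $\|f_M\|_p^p=M^{2p-3}(\|f\|_p^p+o(1))$ and $\|f_M\|_{H^1}^2=M^3(\|\nabla f\|_2^2+o(1))$.

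Let $\nu^0$ be the Gaussian measure on $E_N$ with mean $\psi$ and inverse covariance
\[
1-\Delta+M^2\pi'+\pi''U\pi''.
\]
The term $M^2\pi'$ releases the mass for the bump, and $\pi''U\pi''$ produces \eqref{CW}. With Wick ordering relative to $\sigma_L$, set
\[
\Phi^0=\Ent(\nu^0)+\iint\wick{P(\pi_Lu)}\,dx\,d\nu^0(u).
\]

\begin{lemma}\label{LEM:trial}
As $M\to\infty$, we have $\Ent(\nu^0)=O(M^3)$, $\int\M\,d\nu^0\le-cM$, and $\operatorname{Var}_{\nu^0}\M=O(M)$. In case \textup{(b)}, $\Phi^0\le-cM^5$. In case \textup{(c)}, $\Phi^0=O(M^3)$. In case \textup{(a)},
\[
\Phi^0\le M^3\Big(\tfrac12\|\nabla f\|_2^2+\tfrac{\pi^2n}3-I_\eta+o(1)\Big),\qquad\text{where}\quad
\lim_{\eta\to0}I_\eta=\frac{\tau(P)}{12\pi}\|f\|_3^3.
\]
\end{lemma}

The measure $\nu^0$ does not compensate the ultraviolet divergences above the frequency $L$. The next lemma corrects this at a cost of lower order.

\begin{lemma}\label{LEM:dress}
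There is a probability measure $\nu$ on $E_N$, with finite entropy and finite moments of all orders, such that
\[
\Phi_N(\nu)\le\Phi^0+O(M^{14/5}),\qquad\int_{\{\M>0\}}a(u)^{80}d\nu=o(1)
\]
as $M\to\infty$, uniformly in $N\ge M^{20}$. Here $a$ is as in Lemma \ref{LEM:tame}.
\end{lemma}

We postpone both proofs to the last subsection.

\subsection{Proof of Theorem \ref{THM:main}}

Let $\nu$ be as in Lemma \ref{LEM:dress} and let $A=\{\M\le K\}$. Splitting the entropy according to $A$ and $A^c$, we have
\[
\Phi_N(\nu)\ge\nu(A)\Phi_N\big(\nu(\,\cdot\,|A)\big)+\nu(A^c)\Phi_N\big(\nu(\,\cdot\,|A^c)\big)-\log2.
\]
We bound the first term by \eqref{Gibbs} and the second by Lemma \ref{LEM:tame}. Since $K\ge0$, Lemma \ref{LEM:dress} gives
\begin{equation}\label{low}
\nu(A)\log Z_N\ge-\Phi^0-O(M^{14/5}),\qquad\nu(A)=1-o(1),
\end{equation}
for all $N\ge M^{20}$.

\smallskip\noindent(i) Use \eqref{low} in case (c), with one large $M$. Since every $Z_N$ is positive, $\inf_NZ_N>0$. Proposition \ref{PROP:up} then shows that $Z_N$, $\E\|\ell\|^2$, and $\E\|v\|_{H^{1-\eps}}^2$ are bounded uniformly in $N$, for every small $\eps>0$. Recall that $\rho_N=\Law(Y+\Theta)$ with $\Theta=v-\ZZ$. By \eqref{S1} and compact embeddings, the laws of $(Y,\Theta)$ are tight in $\C^s\times(\C^s\cap H^{s'})$ for all $s<-\frac12$ and $s'<\frac12$. This gives the tightness of $\{\rho_N\}$ and the description of its limit points.

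\smallskip\noindent(ii) If $P$ takes a negative value, use \eqref{low} in case (b). Letting $N\to\infty$ and then $M\to\infty$, we get $Z_N\to\infty$.

Suppose next that $P\ge0$ and $\tau(P)>\tau_c$. Let $S'<S$ and $0<m<2\pi^2n$. By \eqref{Stau} and density, some real Schwartz function $f$ with compactly supported Fourier transform satisfies $\|f\|_3^2>2S'\|f\|_2\|\nabla f\|_2$. This inequality is invariant under dilations and scalar multiples, so we may arrange $\|f\|_2^2=\|\nabla f\|_2^2=m$. Then
\[
\frac12\|\nabla f\|_2^2+\frac{\pi^2n}3-\frac{\tau(P)}{12\pi}\|f\|_3^3
\le\frac m2+\frac{\pi^2n}3-\frac{\tau(P)}{12\pi}(2S'm)^{3/2}.
\]
As $S'\to S$ and $m\to2\pi^2n$, the right-hand side tends to
\[
\frac{4\pi^2n}3\bigg(1-\frac{\tau(P)}{\tau_c}\bigg)<0.
\]
We can therefore fix $f$ and $\eta$ so that $\Phi^0\le-cM^3$ in case (a). Again, \eqref{low} gives $Z_N\to\infty$.

Finally, \eqref{Gibbs} and Lemma \ref{LEM:tame} show that, for every $A>0$,
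\[
\rho_N\big(\|u\|_{\C^{-3/4}}\le A\big)\le Z_N^{-1}\exp\big(C(1+A)^{80}\big)\longrightarrow0.
\]
This proves Theorem \ref{THM:main}. \qed

\subsection{Proofs of Lemmas \ref{LEM:trial} and \ref{LEM:dress}}

\begin{proof}[Proof of Lemma \ref{LEM:trial}]
We have $\Ent(\nu^0)=\frac12\|\psi\|_{H^1}^2+h'+h''$, where $h'$ and $h''$ are the entropies of the changes of covariance on the ranges of $\pi'$ and $\pi''$. Let $D'(x)\le0$ and $D''(x)\le0$ be the corresponding changes of the covariance matrix of $u(x)$.

On the first band, Lemma \ref{LEM:sum} gives
\[
0\le h'\le\tfrac n2\big(M^2\Sigma'(M^2)-\Sigma(M^2)\big)=\tfrac{\pi^2n}3M^3+O(M^2).
\]
Moreover, $D'$ is a constant multiple of the identity, with $\int\tr D'=-2\pi^2nM+O(M^{1/2})$.

On the second band, set $C''=\pi''(1-\Delta)^{-1}$ and $A=(C'')^{1/2}U(C'')^{1/2}$. Then $\|A\|=O(1)$ and $0\le h''\le\Tr A=O(M^3)$. The formula for the entropy of a Gaussian measure gives
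\[
h''+\tfrac12\int\tr(UD'')dx=-\tfrac12\Tr g(A).
\]
We also have $\|D''\|_\infty\les M^2$ and $\|D''\|_1\les\Tr(C''UC'')\les M^{-1}$. Hence $D=D'+D''$ satisfies $\|D\|_2^2=O(M^2)$.

The mean of $\M$ is $\|\psi\|_2^2+\int\tr D\le M(\|f\|_2^2-2\pi^2n+o(1))$. Its variance is $O(1+\|\psi\|_2^2)$, since the covariance of $\nu^0$ is at most $(1-\Delta)^{-1}$. By Wick's theorem,
\[
\iint\wick{P(\pi_Lu)}\,dx\,d\nu^0=\int\Big(P(\psi)+\tfrac12\tr\big(D^2P(\psi)D\big)\Big)dx+O(\|D\|_2^2).
\]
The contribution of $D'$ is $O(M^2)$. This settles cases (b) and (c), in which $D''=0$. In case (a), $P(\psi)=0$ and $D^2P(\psi)=U$, so
\[
\Phi^0\le\tfrac12\|\psi\|_{H^1}^2+\tfrac{\pi^2n}3M^3-\tfrac12\Tr g(A)+O(M^2).
\]

It remains to compute the trace. Let $c$ be the symbol of $C''$ and write $U=\sum_qU_qe^{iq\cdot x}$. For an integer $m\ge1$,
\[
\Tr A^m=\sum_{q_1+\dots+q_m=0}\tr(U_{q_1}\cdots U_{q_m})\sum_k\prod_{i=1}^mc(k+q_1+\dots+q_i).
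\]
Here $|q_i|\les M$, and only $O(M^5)$ frequencies lie within $O(M)$ of the edges of the band. The inner sum is therefore $\sum_kc(k)^m+O(M^{5-4m})$. The absolute values of the outer coefficients sum to $O(M^{4m-3})$. Thus
\[
\Tr A^m=(2\pi)^{-3}\sum_kc(k)^m\int\tr U^m\,dx+O(M^2).
\]
Approximate $g(x)/x$ uniformly by polynomials, and use $\|A\|=O(1)$ and $\Tr A=O(M^3)$. We obtain
\[
\frac{\Tr g(A)}{2M^3}\longrightarrow I_\eta:=\frac1{2(2\pi)^3}\int_{\R^3}\int_{\eta<|k|<1/\eta}\tr g\big(f(x)^2H|k|^{-2}\big)dk\,dx.
\]
The limit of $I_\eta$ follows from monotone convergence and Lemma \ref{LEM:sum}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:dress}]
For a random variable $F$, write $F\preceq M^\alpha$ if $\|F\|_{L^p(\Omega)}\les_{p,\eps}M^{\alpha+\eps}$ for all $p<\infty$ and $\eps>0$.

Let $h$ be the optimal drift for $\nu^0$ and set $v^0=I(h)$. The process $h$ is Gaussian and vanishes after the time $t_1=1+\log_2L$. By Lemma \ref{LEM:trial}, $\|v^0\|_{H^1}\le\|h\|\preceq M^{3/2}$. The field $\pi'v^0-\psi$ is the difference of $\pi'(Y+v^0)-\psi$ and $\pi'Y$. These are centered Gaussian fields with pointwise variance $O(M^{3/2})$. Estimating $(1-\pi')v^0$ in $H^{1/2}$, we obtain
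\begin{equation}\label{v0}
\|v^0-\psi\|_3+\|v^0\|_2\preceq M^{3/4},\qquad\|v^0\|_3\preceq M.
\end{equation}

Define a drift recursively in $j$ by
\[
\theta_t=h_t-J_t\V_t-\mathbf 1_{\{2^j>M^{20}\}}J_t(\W_t\Theta_{<j}),
\]
and let $\nu$ be the law of $u=Y+\Theta$. We have
\[
\|\Theta_{<j+1}\|_2\le(1+4^{1-j}\omega_j)\|\Theta_{<j}\|_2+\|\Pi_j\ZZ\|_2\qquad\text{for }2^j>M^{20}.
\]
By \eqref{S4}, $\|\Theta\|_2\le\Xi(1+\|v^0\|_2)\preceq M^{3/4}$. In particular, $\theta$ is admissible. In the notation of \eqref{ell} and \eqref{decomp},
\[
v=v^0+R',\qquad R'=(1-\pi_{M^{20}})R,\qquad\ell_t=h_t+\mathbf 1_{\{2^j\le M^{20}\}}J_t(\W_t\Theta_{<j}).
\]
By \eqref{R} and \eqref{S4}, $\|R'\|_{H^{3/4}}\preceq M^{-17/4}$ and $\|\ell-h\|\preceq M^{3/4}$. Together with \eqref{Lip} and interpolation, these bounds give
\[
\|\ell\|^2-\|h\|^2\preceq M^{9/4},\qquad\F(v)-\F(v^0)\preceq M^{1/4},\qquad\mathcal E\preceq M^{12/5}.
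\]
Lemmas \ref{LEM:F}\,(i) and \ref{LEM:ren} now imply $\Phi_N(\nu)\le\Ent(\nu^0)+\E\F(v^0)+O(M^{5/2})$.

Since $v^0$ is known at time $t_1$ and $Y_{t_1}=\pi_LY$, we have
\[
\E\F(v^0)=\iint\wick{P(\pi_Lu)}\,dx\,d\nu^0
-\E\Big[\jb{\V_{t_1},v^0}+\tfrac12\jb{\W_{t_1}v^0,v^0}+\jb{\nabla P(v^0),\ZZ}\Big].
\]
By \eqref{conv}, $\|\V_{t_1}\|_{H^{-1}}\preceq M$ and $\|\W_{t_1}\|_{W^{-1,6}}\preceq1$. Since $\|v^0\otimes v^0\|_{W^{1,6/5}}\les\|v^0\|_3\|v^0\|_{H^1}$, the first two terms in the bracket are $\preceq M^{5/2}$. As $\E\ZZ=0$, we may subtract $\nabla P(\psi)$ in the third term, which is then $\preceq M^{11/4}$ by \eqref{v0}. This proves the first claim.

For the second claim, write $u=(Y+v^0)+(R'-\ZZ)$. By \eqref{S1} and \eqref{v0},
\[
\M(u)-\M(Y+v^0)=2\jb{Y+v^0,R'-\ZZ}+\|R'-\ZZ\|_2^2\preceq M^{3/4}.
\]
Lemma \ref{LEM:trial}, the Wiener chaos estimate, and Chebyshev's inequality give $\nu(\M>0)\les_pM^{-p}$ for every $p$. Since $a(u)\preceq M^{3/2}$, the claim follows from the Cauchy-Schwarz inequality.
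\end{proof}

\end{document}
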